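\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Jac}{\mathrm{Jac}}

\title[The type of supersingular curves of genus $3$]{Ramification points and the type of a family of supersingular curves of genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karemaker and Pries determined which members of a one-dimensional family of supersingular curves of genus $3$ in characteristic $2$ are {\it fully maximal}, {\it mixed} or {\it fully minimal}, and did the same for their Jacobians. We give a short proof of their theorem. Each curve is a triple cover of the projective line with four ramification points in its affine part. We show that a twist over $\FF_{2^r}$ becomes maximal over some extension exactly when $4 \nmid rn$, where $n$ is the order of the permutation of these points by Frobenius.

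AMS 2020 mathematics subject classification: primary: 11G20, 14H37; secondary: 11G10, 14G15, 14H40.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a supersingular curve over a finite field $K=\FF_q$. Then $X$ attains the lower Hasse-Weil bound over some extension of $K$. It may or may not attain the upper bound over another extension, and it is said to have parity $1$ or $-1$ accordingly. Twisting can change the parity. For this reason, Karemaker and Pries \cite{KP} attach a {\it type} to $X/K$, which records the set of parities of all its twists.

Their main theorem, \cite[Theorem 8.1]{KP}, gives the type over $\FF_{2^r}$ of the curves
\[
X_{c,d}: Z^4+(1+c)Z^2+cZ=dS^3
\]
and of their Jacobians; it is restated below as Theorem \ref{Tmain}. This family goes back to Viana and Rodriguez \cite{VR}. The proof in \cite{KP}, which is the only one we know of, views $X_{c,d}$ as a $(\ZZ/2 \times \ZZ/2)$-cover of the $S$-line. It finds the possible Weil numbers of three elliptic quotients, resolves an ambiguity of square roots with an Artin $L$-series, lists the Frobenius conjugacy classes in groups of order $12$ and $36$, and then follows the Weil numbers through the twists in six cases.

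In this paper, we use the degree $3$ map to the $Z$-line. It is ramified at infinity and at the four points with $S=0$. The Frobenius of a twist permutes these four points, say with order $n$. We prove that {\it the twist has parity $1$ if and only if $4 \nmid rn$}, and that negating Frobenius on the Jacobian replaces $r$ by $r+2$ in this rule (Corollary \ref{Cparity}). The theorem then follows from the cycle types in the symmetric group on four letters. There is no need to list twists or their Weil numbers, to use $L$-series, or to treat $c=1$ separately. No result of \cite{KP} is used.

Several ingredients have appeared before. The elliptic quotients in Lemma \ref{Lfrob} are in Nart and Ritzenthaler \cite[Proposition 2.5]{NR1} and in \cite[Lemma 8.3]{KP}, and the identity that splits the Jacobian is a case of the relations of Kani and Rosen \cite{KR}. Lemma \ref{Laut} is a weak form of \cite[Lemma 8.8]{KP}; our direct proof rests on the special role of the line at infinity, for which see \cite[Section 3]{NR2}. Applying the scalar Frobenius of a maximal curve to divisor classes is a standard device, as in R\"uck and Stichtenoth \cite{RS}. The closest precedent for Proposition \ref{Pkey}(1) is a theorem of Tafazolian and Torres \cite{TT}, see also \cite{GT}: for a maximal curve $y^e=f(x)$ with $e$ prime to $\deg f$, if one root of $f$ is rational then all are. Our contribution is the observation that the four ramification points determine the parity of every twist of $X_{c,d}$ and of its Jacobian.

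Section \ref{Sback} contains the definitions and recalls two standard facts, on twists and on automorphisms of Jacobians. The theorem is stated and proved in Section \ref{Smain}.

\section{Background: parity, twists, and types}\label{Sback}

Let $K=\FF_q$ with $q=p^r$, let $k=\overline{\FF}_p$, and let $K_m=\FF_{q^m}$.

\subsection{Parity and types}\mbox{}\\

Let $A/K$ be a supersingular abelian variety with Frobenius endomorphism $\pi$. If $\pi^m$ is multiplication by an integer $N$, then $N^2=q^m$, by comparing degrees. In this case $A$ is {\it maximal} over $K_m$ if $N<0$ and {\it minimal} over $K_m$ if $N>0$.

A {\it twist} of a curve over $K$ is a curve over $K$ that is isomorphic to it over $k$. Twists of a principally polarized abelian variety are defined in the same way. As in \cite{KP}, isomorphisms and automorphisms are required to respect the polarization.

\begin{definition}\cite[Definitions 4.1, 4.2, 5.1]{KP}
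The {\it parity} of $A/K$ is $1$ if some power of $\pi$ is a negative integer, and is $-1$ otherwise. The parity of a supersingular curve is that of its Jacobian. A supersingular curve or principally polarized abelian variety is {\it fully maximal} over $K$ if all its twists have parity $1$, {\it fully minimal} if all have parity $-1$, and {\it mixed} otherwise. This is its {\it type} over $K$.
\end{definition}

\subsection{The Frobenius of a twist}\label{Stwist}\mbox{}\\

Let $Y/K$ be a curve of genus at least $2$ or a principally polarized abelian variety, and let $F$ be its $q$-power Frobenius morphism. If $Y'$ is a twist of $Y$, then a $k$-isomorphism between them identifies the Frobenius morphism of $Y'$ with $gF$ for some $g \in \Aut_k(Y)$. Every $g \in \Aut_k(Y)$ arises from a twist in this way. See \cite[Chapter III, Section 1.3]{serre} and \cite[Propositions 5, 9, 11]{MT}.

Now let $X/K$ be a non-hyperelliptic curve of genus at least $3$, with $G=\Aut_k(X)$ and $J=\Jac(X)$. A morphism $\varphi:X \to X$ over $k$ acts on $J$ by the push-forward $\varphi_*$. By the Torelli theorem \cite[Appendice]{lauter}, the automorphisms of the polarized Jacobian are the maps $\pm g_*$ with $g \in G$. Hence:
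\begin{itemize}
\item the twists of $X$ have the Frobenius morphisms $\varphi \in GF$;
\item the twists of $J$ have the Frobenius endomorphisms $\pm\varphi_*$ with $\varphi \in GF$.
\end{itemize}
If $\varphi \in GF$, then $\varphi^m \in GF^m$, since $\varphi^m$ is the Frobenius morphism of a twist of $X/K_m$.

\section{Analysis of the genus $3$ curves for $p=2$}\label{Smain}

Let $K=\FF_q$ with $q=2^r$, and let $c,d \in K^*$. Choose $h \in k$ with $h^2+h=c$. The additive polynomial
\[
f(Z)=Z^4+(1+c)Z^2+cZ=(Z^2+Z)(Z^2+Z+c)
\]
has the four distinct roots $V=\{0,1,h,h+1\}$. Let $X=X_{c,d}$ be the smooth projective curve with affine equation $f(Z)=dS^3$. Write $J=\Jac(X)$, $G=\Aut_k(X)$, and $F(S,Z)=(S^q,Z^q)$.

\begin{theorem}\label{Tmain}
The curve $X$ is supersingular, and its type over $K$ is as follows.
\begin{enumerate}
\item For $r$ odd, it is fully maximal when $h \in K$ and mixed when $h \notin K$.
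\item For $r \equiv 2 \bmod 4$, it is mixed when $h \in K$ and fully minimal when $h \notin K$.
\item For $r \equiv 0 \bmod 4$, it is fully minimal.
\end{enumerate}
The Jacobian $J$ is mixed over $K$ when $r \equiv 0 \bmod 4$ and $h \in K$. In all other cases, its type over $K$ is that of $X$.
\end{theorem}

\subsection{The automorphisms of $X$}\mbox{}\\

Consider the plane quartic defined by
\[
H=Z^4+(1+c)Z^2W^2+cZW^3+dS^3W.
\]
It meets the line $W=0$ only at $P_\infty=(S:Z:W)=(1:0:0)$. It is smooth, because $\partial H/\partial Z=cW^3$ and $\partial H/\partial W$ is nonzero at $P_\infty$. So this quartic is the canonical model of $X$. Thus $X$ has genus $3$, it is not hyperelliptic, and its automorphisms are projective linear. For each $v \in V$, the translation $t_v(S,Z)=(S,Z+v)$ is in $G$.

\begin{lemma}\label{Laut}
Every $g \in G$ fixes $P_\infty$ and has the form $g(S,Z)=(aS,\,a^3Z+v)$ with $a^9=1$ and $v \in V$.
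\end{lemma}

\begin{proof}
On a line $Z=\alpha S+\beta W$, the coefficient of $S^3W$ in $H$ is $d$. On a line $S=\beta W$, the coefficient of $ZW^3$ is $c$. In neither case is the restriction of $H$ a fourth power, since $p=2$. So $W=0$ is the only line meeting $X$ in a single point, and $g$ preserves both this line and $P_\infty$. This means that $g(S,Z)=(aS+\ell(Z),\,uZ+v)$, with $au \neq 0$ and $\deg \ell \leq 1$.

Now $g$ multiplies the equation of $X$ by a constant, which is $a^3$ by the $S^3$ terms:
\[
f(uZ)+f(v)+d(aS+\ell(Z))^3=a^3(f(Z)+dS^3).
\]
The coefficient of $S^2$ gives $\ell=0$. The coefficients of $1$, $Z$, and $Z^4$ then give $f(v)=0$, $u=a^3$, and $u^4=a^3$. Hence $a^9=u^3=1$.
\end{proof}

\subsection{The Frobenius endomorphism of $J$}

\begin{lemma}\label{Lfrob}
If $rm$ is even and $h \in K_m$, then $F_*^{3m}=(-2)^{3rm/2}$. In particular, $X$ is supersingular.
\end{lemma}

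\begin{proof}
The elliptic curve $E:y^2+y=x^3$ has three points over $\FF_2$, so the square of its $2$-power Frobenius is $-2$. It therefore suffices to show that $J$ is isogenous to $E^3$ over $K_{3m}$.

For $0 \neq v \in V$, the function $y=(v/c)Z(Z+v)$ satisfies $y^2+y=(v/c)^2f(Z)$, because $v^2+c/v=1+c$. Since $\FF_4 \subset K_m$, the element $d(v/c)^2$ of $K_m$ has a cube root $\lambda \in K_{3m}$. Then $\psi_v=(\lambda S,y):X \to E$ is the quotient by $t_v$, and it is defined over $K_{3m}$. On $J$,
\[
\sum_{v \neq 0}\psi_v^*\psi_{v*}=\sum_{v \neq 0}(1+t_{v*})=2+\sum_{v \in V}t_{v*}=2,
\]
where the last sum vanishes because the quotient of $X$ by all four translations is the $S$-line. So $(\psi_{v*})_{v \neq 0}:J \to E^3$ has finite kernel and is an isogeny.
\end{proof}

\subsection{The parity of a twist}\mbox{}\\

Let $B$ be the set of the four points $P_v=(0,v)$, for $v \in V$. By Lemma \ref{Laut}, each $\varphi \in GF$ fixes $P_\infty$ and permutes $B$. Let $n=n(\varphi)$ be the order of this permutation.

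\begin{proposition}\label{Pkey}
Let $\varphi \in GF$ and $m \geq 1$.
\begin{enumerate}
\item If $\varphi_*^m$ is an integer, then $rm$ is even and $n \mid m$.
\item If $rm$ is even and $n \mid m$, then $\varphi_*^{3m}=(-2)^{3rm/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Suppose that $\varphi_*^m=N$. Then $N^2=2^{rm}$, so $rm$ is even and $N \equiv \pm 1 \bmod 3$. Let $P=P_v \in B$. The function $Z+v$ has divisor $3P-3P_\infty$, so the class of $P-P_\infty$ is killed by $3$. Therefore
\[
\varphi^m(P)-P_\infty \sim N(P-P_\infty) \sim \pm(P-P_\infty).
\]
The minus sign would give $\varphi^m(P)+P \sim 2P_\infty$, and $X$ would be hyperelliptic. So $\varphi^m(P) \sim P$, which forces $\varphi^m(P)=P$. Thus $n \mid m$.

\item Let $Q=q^m$. Since $\varphi^m \in GF^m$, Lemma \ref{Laut} gives $\varphi^m(S,Z)=(aS^Q,\,a^3Z^Q+v)$. This map fixes $P_0$, $P_1$, and $P_h$, which shows in turn that $v=0$, $a^3=1$, and $h \in K_m$. Since $Q \equiv 1 \bmod 3$, we have $a^{1+Q+Q^2}=1$, so $\varphi^{3m}=F^{3m}$. Now apply Lemma \ref{Lfrob}. \qedhere
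\end{enumerate}
\end{proof}

\begin{corollary}\label{Cparity}
Let $\varphi \in GF$ and $\epsilon \in \{0,1\}$. The twist of $J$ with Frobenius endomorphism $\pi=(-1)^\epsilon\varphi_*$ has parity $1$ if and only if $4 \nmid (r+2\epsilon)n$.
\end{corollary}

\begin{proof}
Write $s=r+2\epsilon$. By Proposition \ref{Pkey}(2), whenever $sm$ is even and $n \mid m$,
\begin{equation}\label{Esign}
\pi^{3m}=(-1)^{sm/2}\,2^{3rm/2}.
\end{equation}
If $\pi^m$ is a negative integer, then \eqref{Esign} applies by Proposition \ref{Pkey}(1). So $sm \equiv 2 \bmod 4$, and $4 \nmid sn$ because $n \mid m$. Conversely, if $4 \nmid sn$, then $sm \equiv 2 \bmod 4$ for $m=n$ or for $m=2n$, and $\pi^{3m}$ is a negative integer by \eqref{Esign}.
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The curve is supersingular by Lemma \ref{Lfrob}. By Corollary \ref{Cparity}, the pair of parities belonging to $(\varphi_*,-\varphi_*)$ is as follows.
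\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $n=1$ or $3$ & $n=2$ & $n=4$ \\ \hline
$r$ odd & $(1,1)$ & $(1,1)$ & $(-1,-1)$ \\ \hline
$r \equiv 2 \bmod 4$ & $(1,-1)$ & $(-1,-1)$ & $(-1,-1)$ \\ \hline
$r \equiv 0 \bmod 4$ & $(-1,1)$ & $(-1,-1)$ & $(-1,-1)$ \\ \hline
\end{tabular}
\end{center}
It remains to see which columns occur. Identify $B$ with $V$. By Lemma \ref{Laut}, an element of $G$ acts on $V$ by a permutation $z \mapsto a^3z$ of order dividing $3$, followed by a translation. Both are even permutations.
\begin{itemize}
\item If $h \in K$, then $F$ acts trivially on $V$. So every $\varphi \in GF$ acts by an even permutation, and $n \neq 4$. Also $n(F)=1$ and $n(t_hF)=2$. Exactly the first two columns occur.
\item If $h \notin K$, then $F$ acts as the transposition of $h$ and $h+1$. So every $\varphi \in GF$ acts by an odd permutation, and $n \in \{2,4\}$. Also $n(F)=2$, while $t_hF$ acts as the $4$-cycle $0 \mapsto h \mapsto 1 \mapsto h+1 \mapsto 0$. Exactly the last two columns occur.
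\end{itemize}
By Section \ref{Stwist}, the parities of the twists of $X$ are the first entries in these two columns, and those of the twists of $J$ are all the entries. Reading each row gives the theorem.
\end{proof}

\begin{remark}
Proposition \ref{Pkey} also locates the {\it period} of each twist, that is, the degree of the smallest extension over which it is maximal or minimal. The period is $m_0$ or $3m_0$, where $m_0$ is the least multiple of $n$ such that $rm_0$ is even.
\end{remark}

\begin{remark}
The result of \cite[Theorem 6.3]{KP} on supersingular elliptic curves $E$, in any characteristic $p$, can also be read from powers of $\pi$; the argument is classical. Over $\FF_p$, the trace $t$ of $\pi$ satisfies $p \mid t$ and $t^2 \leq 4p$. So either $t=0$ and $\pi^2=-p$, or $p \in \{2,3\}$, $t=\pm p$, and $\pi^{2p}=-p^p$. Hence $E$ is fully maximal over $\FF_p$ if $j(E) \in \FF_p$. Otherwise, $E$ has a model over $\FF_{p^2}$ and $\Aut_k(E)=\{\pm 1\}$. As $[p]$ is purely inseparable of degree $p^2$, it differs from $\pi$ by an automorphism, so $\pi=\pm p$. Then $E$ and its quadratic twist have opposite parities, and $E$ is mixed over $\FF_{p^2}$.
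\end{remark}

\end{document}
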